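# What τ appearance experiments can establish about atmospheric $\nu_\mu$–$\nu_s$ oscillations, for any number of sterile neutrinos

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weak mixing with a heavier neutrino can imitate a long baseline τ signal. Geiser proposed to remove this ambiguity with a short or intermediate baseline τ appearance experiment. We determine what this combination proves when the number and masses of the sterile neutrinos are arbitrary. Let $\epsilon$ be the weight of $\nu_\mu$ on the extra mass states, and $p$ the standard oscillation probability at the largest $L/E$ observed. For well separated masses, a short baseline null result closes the loophole for any number of states. For heavy states with arbitrary mutual splittings, it does so if and only if $\epsilon<(1-\epsilon)p$. For unrestricted masses it adds nothing, and even a perfect τ spectrum leaves room for a sterile fraction, which we give in closed form. The last two results are exact allowed regions in vacuum, filled by explicit models. They cover the spectra that the usual non-unitarity treatment leaves out.

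keywords: atmospheric neutrinos, τ appearance, sterile neutrinos, non-unitarity, short baseline

## 1 Introduction

Atmospheric muon neutrinos are now known to oscillate mainly into $\nu_\tau$. The remaining questions are how large a sterile component can be, and how much the answer depends on assumptions about the sterile sector.

Geiser [1] pointed out that a long baseline τ signal does not by itself identify the partner of $\nu_\mu$. A small admixture at large $\delta m^2$ can give the same rate while the atmospheric oscillation goes into $\nu_s$. He argued that a null result from a short or intermediate baseline τ appearance (SIBTA) experiment excludes this possibility. His argument involves a single heavy mass level.

We solve the problem for any number of extra states. If their masses are well separated, his conclusion holds, with an error bound independent of their number. If they may be nearly degenerate, it holds only below a sharp threshold in their mixing with $\nu_\mu$. If they may also be light, it fails. In the last two cases we find the exact range of the τ fraction that the data allow, even when the whole energy spectrum is measured.

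Sections 2 and 3 review the present limits and the existing treatments of a general sterile sector. Section 4 contains the results and their proofs, and section 5 comments on LSND.

## 2 Discussion of present evidence

τ appearance has been observed by OPERA [2], Super-Kamiokande [3] and IceCube [4]. The short baseline experiments NOMAD and CHORUS saw none [5].

The strongest limits on a sterile admixture use matter effects or neutral currents. IceCube DeepCore finds $|U_{\tau4}|^2<0.0574$ at 90% CL for $\delta m^2_{41}\ge1$ eV$^2$ [6]. NOvA excludes $\sin^2\theta_{34}\gtrsim0.2$ over nearly five decades in $\delta m^2_{41}$ [7]. Both assume one sterile neutrino, as do the analyses of accelerator τ appearance in refs. [8].

We do not tighten these numbers. Our subject is the inference from τ appearance, which we free from assumptions on the number and masses of the extra states. Some of the models used below to prove optimality are excluded by other kinds of data.

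## 3 Other treatments of a general sterile sector

Any number of extra states can be described by a non-unitary $3\times3$ mixing matrix, provided that all new oscillations average out [9,10]. The appearance probability then contains a zero-distance term and a "leaking" term $\sum_{j\ge4}|U_{\mu j}U_{\tau j}|^2$. Both are constants, so a short baseline experiment limits them. Fong, Minakata and Nunokawa [9] also bounded the leaking term by unitarity, and our lemma 1 contains the analogous Cauchy–Schwarz estimate. This framework is used in projections for DUNE [11,12].

It requires large splittings *among* the extra states as well. Ref. [9] assumes splittings above about 0.1 eV$^2$ and leaves the other spectra to a separate treatment.

One such spectrum, a quasi-Dirac pair, has been studied in refs. [13,14], where its small splitting produces resolved oscillations. That mechanism is therefore not new. To our knowledge, the worst case over all spectra has not been determined.

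## 4 Accelerator neutrino experiments

### 4.1 Description of mixed $\nu_\mu$–$\nu_s$ and $\nu_\mu$–$\nu_\tau$ scenarios

Consider three active and $N$ sterile neutrinos with a unitary mixing matrix. We work in vacuum and set $m_1=m_2$. Corrections to both approximations are bounded in section 4.4. We call $\nu_1,\nu_2,\nu_3$ *standard* states and $\nu_j$, $j\ge4$, *extra* states.

Put $\delta m^2=|m_3^2-m_1^2|$ and $t=\delta m^2L/4E$. Up to a phase, the evolution operator is $e^{-iKt}$. Here $K=\mp1$ on the lower and upper standard level, and $K=k_j=(2m_j^2-m_1^2-m_3^2)/\delta m^2$ on $\nu_j$.

Let $\epsilon=\sum_{j\ge4}|U_{\mu j}|^2$, with $0<\epsilon<1$. The projection of $\nu_\mu$ on the standard states is $\sqrt{1-\epsilon}\,u$, where $u=\cos\theta\,e_-+\sin\theta\,e_+$, the $e_\mp$ are unit vectors in the two levels, and $0<\theta<\pi/2$. With $\phi=-\sin\theta\,e_-+\cos\theta\,e_+$,

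$$e^{-iKt}u=a(t)\,u-i\,b(t)\,\phi,\qquad a=\cos t+i\cos2\theta\sin t,\qquad b=\sin2\theta\sin t .\tag{1}$$

Thus $b^2=1-|a|^2$ is the usual two flavour probability, and $\phi$ is the state into which $\nu_\mu$ oscillates at the atmospheric frequency. The quantity to be determined is its **τ fraction**

$$f=|\langle\nu_\tau|\phi\rangle|^2 .$$

The sterile fraction is at most $1-f$. For $N=1$ and $\theta_{13}=\theta_{14}=0$, one has $\epsilon=\sin^2\theta_{24}$ and $1-f=\sin^2\theta_{34}$. The scenario of ref. [1] has $f=0$.

Choose the phase of $\nu_\tau$ so that $\langle\nu_\tau|\phi\rangle=i\sqrt f$, and define

$$\beta=\sqrt{(1-\epsilon)f},\qquad h=\sqrt{\epsilon(1-f)} .$$

The appearance probability is $P=|A|^2$, with

$$A(t)=\beta\,b(t)+Z\,a(t)+G(t),\qquad G(t)=\sum_{j\ge4}c_je^{-ik_jt}.\tag{2}$$

Here $Z=\sqrt{1-\epsilon}\,\langle\nu_\tau|u\rangle$ and $c_j=\langle\nu_\tau|\nu_j\rangle\langle\nu_j|\nu_\mu\rangle$. For antineutrinos the probability is $|A(-t)|^2$. We write $z=|Z|$ and $\sigma=\sum|c_j|$.

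**Lemma 1.** *Given $\epsilon$, $f$ and $\theta$, the amplitude (2) occurs in some model if and only if*

$$Z=-\sum c_j,\qquad \frac{\sigma^2}{\epsilon}+\frac{z^2}{1-\epsilon}\le1-f .\tag{3}$$

*Proof.* The first condition is $\langle\nu_\tau|\nu_\mu\rangle=0$. The vectors $\phi$, $u$, $\nu_j$ are orthonormal, so

$$f+\frac{z^2}{1-\epsilon}+\sum_j|\langle\nu_\tau|\nu_j\rangle|^2\le1 .$$

Cauchy–Schwarz gives $\sigma^2\le\epsilon\sum_j|\langle\nu_\tau|\nu_j\rangle|^2$, and the second condition follows.

Conversely, for each $c_j\neq0$ set $\langle\nu_j|\nu_\mu\rangle=(\epsilon|c_j|/\sigma)^{1/2}$ and $\langle\nu_\tau|\nu_j\rangle=c_j/\langle\nu_j|\nu_\mu\rangle$. If $\sigma=0$, put the weight $\epsilon$ on a state without τ component. Together with the prescribed components along $u$ and $\phi$, this gives $\nu_\tau$ the squared norm $f+z^2/(1-\epsilon)+\sigma^2/\epsilon$. If this is below one, put the remainder on one further state that does not mix with $\nu_\mu$. Then $\nu_\mu$ and $\nu_\tau$ are orthonormal. Take $\nu_e$ to be the standard state orthogonal to $u$ and $\phi$, and complete the basis with sterile flavours. ∎

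The standard part $A_0=\beta b+Za$ has the form $d_-e^{it}+d_+e^{-it}$. Put $D=|d_-|+|d_+|$ and $x^2=f+z^2/(1-\epsilon)$. Cauchy–Schwarz gives $D\le x$, and (3) gives $\sigma^2\le\epsilon(1-x^2)$. Hence

$$\sigma\le h,\qquad 2D\sigma\le\sqrt\epsilon,\qquad |A_0(t)-Z|\le |t| .\tag{4}$$

The simplest spectrum that escapes the argument of ref. [1] has two extra states. Take $\nu_\tau=(\nu_4-\nu_5)/\sqrt2$ and $\nu_\mu=\sqrt{1-\epsilon}\,u+\sqrt{\epsilon/2}\,(\nu_4+\nu_5)$. Then $f=0$ and

$$P=\epsilon\,\sin^2\!\big(\delta m^2_{54}L/4E\big).\tag{5}$$

For small $\delta m^2_{54}$ this is invisible at short baseline, however heavy the pair is.

### 4.2 Towers of extra states

The worst cases are built from the following expansion. It is of the classical type used for Bernstein inequalities [15]. What matters here is that its coefficients are positive.

**Lemma 2.** *Let $0<t_0<\pi/2$ and $t_0<\alpha<2\pi-t_0$. For integer $n$ put*

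$$\omega_n=\frac{\alpha+2\pi n}{t_0},\qquad r_n=\frac{2(\cos t_0-\cos\alpha)}{t_0\sin t_0\,(\omega_n^2-1)} .$$

*Then $r_n>0$, $\sum r_n=1$, and for $0\le t\le t_0$*

$$g(t)\equiv\frac{\sin(t_0-t)+e^{-i\alpha}\sin t}{\sin t_0}=\sum_nr_ne^{-i\omega_nt}.\tag{6}$$

*Proof.* Positivity follows from $\cos\alpha<\cos t_0$ and $|\omega_n|>1$. We have $g''=-g$, $g(0)=1$ and $g(t_0)=e^{-i\alpha}$. Two integrations by parts give

$$(\omega_n^2-1)\int_0^{t_0}g\,e^{i\omega_nt}dt=e^{i\alpha}g'(t_0)-g'(0)=\frac{2(\cos t_0-\cos\alpha)}{\sin t_0}.$$

So the $r_n$ are the Fourier coefficients of $g(t)e^{i\alpha t/t_0}$, which is continuous and has equal values at the two ends. They are summable, so the series converges uniformly. At $t=0$ it gives $\sum r_n=1$. ∎

Average (6) over $\alpha=\pi/2$ and $3\pi/2$, and replace $t$ by $t_0-t$. This gives

$$\frac{\sin t}{\sin t_0}=\sum_{m=1,3,5,\dots}(-1)^{(m-1)/2}\rho_m\sin\frac{m\pi t}{2t_0},\qquad \rho_m=\frac{2t_0\cot t_0}{(m\pi/2)^2-t_0^2},\qquad\sum\rho_m=1 .\tag{7}$$

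Both sides are odd, so (7) holds for $|t|\le t_0$.

Let $y_M$ be the sum of the terms with $m<M$, for even $M$. It consists of $M$ exponentials, whose coefficients have sum zero and absolute sum below one. Since $\rho_m\le8/[\pi^2(m^2-1)]$ for $m\ge3$, the tail telescopes:

$$\Big|\,y_M(t)-\frac{\sin t}{\sin t_0}\Big|\le\frac{4}{\pi^2M},\qquad|t|\le t_0 .\tag{8}$$

### 4.3 Interpretation of long baseline observations

An experiment, or one of its energy bins, is described by a weight $w(t)\ge0$ with $\int w\,dt=1$. The weight includes flux, cross section and efficiency. We assume compact support in $t\ge0$ and finite total variation $V$.

Write $\|F\|^2=\int w|F|^2dt$. The measured rate is $R=\|A\|^2$, and the two flavour prediction is $B=\|b\|^2$. Quantities of the SIBTA experiment carry the subscript "sb". Its rms atmospheric phase $t_{\rm sb}=\|t\|_{\rm sb}$ is small.

We treat $\epsilon$ and $\theta$ as inputs from muon disappearance. A result is called *allowed* if models with finite $N$ approach it arbitrarily closely. Spectra are taken on $0\le t\le t_0<\pi/2$. The τ threshold enforces such a limit for baselines up to 1300 km. We abbreviate $a_0=a(t_0)$ and $b_0=b(t_0)$.

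**case (a): The extra masses are well separated.**

Suppose that the numbers $0,k_4,k_5,\dots$ differ pairwise by at least $\gamma$. Put $q=\pi V/\gamma$, and assume $q_{\rm sb}<1$.

**Result 1.** *For every $N$,*

$$\big|\sqrt R-\beta\sqrt B\,\big|\le\Big(\frac{2+q}{1-q_{\rm sb}}\Big)^{1/2}\big(\sqrt{R_{\rm sb}}+t_{\rm sb}\big).\tag{9}$$

A SIBTA null result thus turns $R$ into a measurement of $(1-\epsilon)f$. This extends the conclusion of ref. [1] to any $N$. It also replaces the averaging assumption of section 3 by an explicit error.

*Proof.* The Montgomery–Vaughan inequality [16] states that

$$\Big|\sum_{j\ne l}\frac{x_j\bar x_l}{\omega_j-\omega_l}\Big|\le\frac\pi\gamma\sum|x_j|^2$$

for real $\omega_j$ separated by at least $\gamma$. Let $F=\sum s_je^{-i\omega_jt}$. Integrate the off-diagonal terms of $\|F\|^2$ by parts, and apply this inequality under the integral over $dw$. The result is

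$$\Big|\,\|F\|^2-\sum|s_j|^2\Big|\le q\sum|s_j|^2 .$$

Put $Y^2=z^2+\sum|c_j|^2$. At short baseline, (4) then gives

$$\sqrt{1-q_{\rm sb}}\;Y\le\|Z+G\|_{\rm sb}\le\sqrt{R_{\rm sb}}+t_{\rm sb}.$$

At long baseline,

$$\|A-\beta b\|\le z+\sqrt{1+q}\,\Big(\sum|c_j|^2\Big)^{1/2}\le\sqrt{2+q}\;Y .$$

Combining the two proves (9). ∎

**case (b): The extra states are heavy, with arbitrary mutual splittings.**

Suppose only that $|k_j|\ge1+\Lambda$ for all $j$, and put $\eta=V/\Lambda$. Small $\eta_{\rm sb}$ means that all extra masses lie in the range that the SIBTA experiment is designed to cover. Define

$$\zeta=\sqrt{R_{\rm sb}}+t_{\rm sb}+\sqrt\epsilon\,\eta_{\rm sb},\qquad
\Gamma=\sup\Big\{\big\|\textstyle\sum s_je^{-i\omega_jt}\big\|^2:\ \sum s_j=0,\ \sum|s_j|\le1\Big\}.\tag{10}$$

The supremum runs over finite sums with real frequencies, so $\Gamma$ depends only on the long baseline beam. Clearly $\Gamma\le1$. Two terms as in (5) show that $\Gamma\ge1/2$, and that $\Gamma\to1$ for a narrow beam.

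**Result 2.** *For every $N$, with $(x)_+=\max(x,0)$,*

$$(\beta\sqrt B-\zeta)_+^2-\sqrt\epsilon\,\eta\;\le\;R\;\le\;(\beta\sqrt B+\zeta)^2+\big[\min(h,\sqrt\Gamma h+2\zeta)\big]^2+\sqrt\epsilon\,\eta .\tag{11}$$

*In the limit $\zeta,\eta\to0$ of an ideal SIBTA null result, the following hold.*

*(i) A total rate $R$ is allowed if and only if*

$$(1-\epsilon)fB\le R\le(1-\epsilon)fB+\Gamma\epsilon(1-f).\tag{12}$$

*Three sterile neutrinos suffice to fill this region.*

*(ii) A spectrum of the standard shape $\kappa b^2$, in arbitrarily fine bins of $[0,t_0]$, is allowed if and only if*

$$(1-\epsilon)f\le\kappa\le(1-\epsilon)f+\frac{\epsilon(1-f)}{b_0^2}.\tag{13}$$

*The region is the same if antineutrinos show this spectrum as well.*

*Proof of the bounds.* Integration by parts gives $|\int we^{-ikt}dt|\le V/|k|$. In

$$\int w_{\rm sb}A\,dt=Z+\int w_{\rm sb}(A_0-Z)\,dt+\int w_{\rm sb}G\,dt,$$

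the left side has modulus at most $\sqrt{R_{\rm sb}}$. By (4), the last two terms are bounded by $t_{\rm sb}$ and $\sqrt\epsilon\,\eta_{\rm sb}$. Hence $z\le\zeta$.

At long baseline, every frequency in $\bar A_0G$ has modulus at least $\Lambda$. Therefore

$$\big|R-\|A_0\|^2-\|G\|^2\big|\le2D\sigma\eta\le\sqrt\epsilon\,\eta .$$

The norm $\|A_0\|$ differs from $\beta\sqrt B$ by at most $z$, and $\|G\|\le\sigma\le h$. The coefficients of $G+Ze^{-ik_4t}$ have sum zero and absolute sum at most $h+z$. So also

$$\|G\|\le\sqrt\Gamma(h+z)+z\le\sqrt\Gamma h+2\zeta .$$

This proves (11) and the necessity of (12). Applying (12) to bins that shrink to $t_0$, with $\Gamma\le1$, gives the necessity of (13).

*Proof that (12) is filled.* At fixed frequencies, (10) maximizes a convex function over a compact convex set. The maximum is therefore reached at an extreme point.

Suppose that four of the $s_j$ are nonzero. The three real equations $\sum\lambda_js_j=0$ and $\sum\lambda_j|s_j|=0$ then have a small nonzero real solution $\lambda$ supported on these four. The point $s$ is the midpoint of the admissible points $s_j(1\pm\lambda_j)$, so it is not extreme. Hence sums of at most three terms, with $\sum|s_j|=1$, approach $\Gamma$.

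For such a sum take $Z=0$, $c_j=hs_j$ and $k_j=\Omega+\xi\omega_j$, with $0\le\xi\le1$. Equality holds in (3), so no further state is needed. As $\Omega\to\infty$, the rate tends to $\beta^2B+\|G\|^2$.

The term $\|G\|^2$ does not depend on $\Omega$. It varies continuously from $0$ at $\xi=0$ to a value arbitrarily close to $\Gamma h^2$ at $\xi=1$. Finally, $|A(t)|\le(1+\sqrt\epsilon\max|\omega_j|)\,t$ for every $\Omega$, so $R_{\rm sb}\to0$ as $t_{\rm sb}\to0$.

*Proof that (13) is filled.* Take $Z=0$ and

$$G(t)=b_0\sqrt{\kappa-\beta^2}\;e^{-i\Omega t}\,y_M(t).$$

By (13), $\sigma\le h$, so lemma 1 provides a model. Let $\Omega\to\infty$ and then $M\to\infty$. By (8), the rate in every bin tends to that of

$$\beta^2b^2+(\kappa-\beta^2)b^2=\kappa b^2 .$$

This includes the SIBTA bins. It also holds for antineutrinos, since (8) covers negative $t$. ∎

The upper bound in (12) can be written as

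$$(1-f)\,\big[(1-\epsilon)B-\Gamma\epsilon\big]\le(1-\epsilon)B-R .\tag{14}$$

Suppose that the data equal the prediction for $f=1$, namely $R=(1-\epsilon)B$ or $\kappa=1-\epsilon$. Then **a SIBTA null result forces $f=1$ if and only if $\Gamma\epsilon<(1-\epsilon)B$ for a total rate, or $\epsilon<(1-\epsilon)b_0^2$ for a spectrum.**

At or above this threshold, every $f$ is allowed, including a purely sterile atmospheric oscillation. For a spectrum, the imitation then extends to the entire $L/E$ dependence, from zero distance up to $t_0$. Measuring $\delta m^2$ from the τ signal itself, the other safeguard mentioned in ref. [1], does not reveal it.

In this case $\epsilon$ can itself be limited independently of $N$. The survival amplitude is $(1-\epsilon)a+\sum_j|U_{\mu j}|^2e^{-ik_jt}$. The same estimate of the interference term shows that the muon disappearance rate is at least $2\epsilon(1-\epsilon)(1-\eta)$.

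**case (c): The extra masses are unrestricted.**

Assume $(1-\epsilon)|a_0|\ge\epsilon$. For small $\epsilon$ this fails only very near the minimum of the survival probability.

**Result 3.** *For every $N$, every mass spectrum and $0\le t\le t_0$,*

$$\big|\sqrt{P(t)}-\beta\,b(t)\big|\le\sqrt{\epsilon(1-\epsilon)(1-f)}\;\big(1+|a(t)|\big).\tag{15}$$

*A neutrino spectrum $P=\kappa b^2$ on the whole of $[0,t_0]$ is allowed if and only if it satisfies (15) at the single point $t_0$.*

Standard results at all smaller $L/E$, however precise, therefore add no information on $f$.

*Proof of the bound.* By (2), the left side of (15) is at most $\sigma+z|a|$. We use the identity

$$\sigma+z|a|=(1+|a|)\big[(1-\epsilon)\sigma+\epsilon z\big]-(\sigma-z)\big[(1-\epsilon)|a|-\epsilon\big].$$

The subtracted term is nonnegative, because $z\le\sigma$ and $|a(t)|\ge|a_0|$. By convexity and (3),

$$\big[(1-\epsilon)\sigma+\epsilon z\big]^2\le(1-\epsilon)\sigma^2+\epsilon z^2\le\epsilon(1-\epsilon)(1-f).$$

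This proves (15).

*Proof of the converse.* Write $a_0=|a_0|e^{i\chi}$. By (1), $|\chi|\le t_0$. So lemma 2 applies with $\alpha=\pi-\chi$, and gives $g(t_0)=-e^{i\chi}$.

On $[0,t_0]$ the function $a-g$ solves $y''=-y$ and vanishes at $t=0$. Hence

$$a-g=Cb,\qquad C=\frac{(1+|a_0|)\,e^{i\chi}}{b_0}.$$

Choose $Z=(\sqrt\kappa-\beta)/C$ and $G=-Zg$. Then

$$A=\beta b+Z(a-g)=\sqrt\kappa\,b\qquad\text{on }[0,t_0].$$

The $r_n$ are positive and sum to one, so $\sum c_j=-Z$ and $\sigma=z$. The inequality in (3) becomes $z^2\le\epsilon(1-\epsilon)(1-f)$, which is exactly (15) at $t_0$.

To obtain a finite model, truncate the series for $g$ and rescale its coefficients to unit sum. This preserves (3), and the amplitudes converge uniformly. ∎

Suppose again that $\kappa=1-\epsilon$, and put $\epsilon_c=(1-|a_0|)/(1+|a_0|)$. Then (15) at $t_0$ reduces to $(1-\sqrt f)/(1+\sqrt f)\le\epsilon/\epsilon_c$. **The largest sterile fraction compatible with a perfect τ spectrum is**

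$$(1-f)_{\max}=\frac{4\epsilon\epsilon_c}{(\epsilon+\epsilon_c)^2}\quad\text{for }\epsilon<\epsilon_c,\qquad(1-f)_{\max}=1\quad\text{for }\epsilon\ge\epsilon_c .\tag{16}$$

Antineutrino data cannot reduce this to zero. With $Z=0$ and $G=b_0(\sqrt\kappa-\beta)y_M$, both beams show $\kappa b^2$ as $M\to\infty$. These models reach (16) with $\epsilon_c$ replaced by $(1-\epsilon)b_0^2$.

Unlike the models of case (b), these towers extend below the standard levels. They need a common offset of all $m^2$, which oscillations do not see. If only heavier extra states are admitted, (15) remains valid. It is still saturated at $t_0$, by one state with $k_4=(\pi-\chi)/t_0$. We have not determined the exact region for a full spectrum under that restriction.

### 4.4 Size of the effects and corrections

The table evaluates the thresholds for maximal mixing and $\delta m^2=2.5\times10^{-3}$ eV$^2$. The first row corresponds to the mean energy of the OPERA beam, and the second to DUNE. These are values of the formulae, not fits to data.

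| $L$, $E$ at $t_0$ | $t_0$ | $b_0^2$ | threshold on $\epsilon$, case (b) | $\epsilon_c$, case (c) |
|---|---|---|---|---|
| 730 km, 17 GeV | 0.136 | 0.018 | 0.018 | 0.0046 |
| 1300 km, 5 GeV | 0.82 | 0.54 | 0.35 | 0.19 |

The limit quoted in ref. [12] for averaged states corresponds to $\epsilon\lesssim0.024$. It does not guarantee the condition of case (b) in the first row, but satisfies it comfortably in the second.

Take $\epsilon=0.01$ in the second row. By (13), arbitrary degeneracies among heavy states then weaken the limit on $1-f$ by only 2%. With unrestricted masses, however, a perfect τ spectrum still allows a sterile fraction of 19%.

To restore the solar splitting, define the idealized model by replacing $m_1^2$ and $m_2^2$ with their mean. Let $W$ be the matter potential relative to that of $\nu_\mu$ and $\nu_\tau$. Duhamel's formula bounds the change of $A$ by the path integral of the norm of the perturbation acting on the idealized state $\psi$.

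Now $W=W\Pi$, where $\Pi$ projects on the complement of $\nu_\mu$ and $\nu_\tau$. From $\Pi\nu_\mu=0$ we get $\|\Pi\psi\|\le\sqrt{1-f}\,t+2\sqrt\epsilon$. With $v=L\max\|W\|$, it follows that for any density profile

$$|\Delta A|\le\frac{\delta m^2_{21}}{\delta m^2}\,t+v\Big(\tfrac12\sqrt{1-f}\;t+2\sqrt\epsilon\Big).\tag{17}$$

All the bounds therefore remain valid if $\sqrt R$ or $\sqrt P$ is given this additional uncertainty. The solar term is about $0.03\,t$. The matter term is a crude estimate and is not small, since $v\approx0.4$ and $0.7$ for the two baselines. The optimality statements, and the exact values of the thresholds, are proved only in vacuum with $m_1=m_2$.

## 5 Compatibility with LSND

The results of section 4.3 do not use the electron row of the mixing matrix. In lemma 1, $\nu_e$ may be replaced by any unit vector orthogonal to $\nu_\mu$ and $\nu_\tau$ without changing $P$. These results therefore hold whatever the origin of the LSND excess [17]. If $\phi$ has an electron component, it is counted in $1-f$, and the limits on the sterile fraction are conservative.

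Ref. [1] also used a SIBTA null result to exclude indirect $\nu_\mu$–$\nu_\tau$–$\nu_e$ oscillations. That argument concerns a single heavy level and is unaffected.

## 6 Conclusion

We have determined what τ appearance proves about the atmospheric oscillation for any number of sterile neutrinos. The short baseline cross-check of ref. [1] works for all well separated spectra. For heavy states with arbitrary splittings, the exact allowed regions are (12) and (13). The cross-check then succeeds precisely when the extra mixing of $\nu_\mu$ lies below a threshold set by the long baseline oscillation probability.

Without any assumption on the masses, the exact region is given by (15) at the largest $L/E$ observed, and the sterile fraction (16) survives even perfect τ data. To reduce it, one needs a better limit on $\epsilon$, τ appearance at larger $L/E$, or a different observable such as neutral currents.
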